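\documentclass[oneside]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title[Localisation in the Weibull PAM by comparison]{A short proof of complete localisation and exponential shape in the parabolic Anderson model with Weibull potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiodorov and Muirhead showed that the parabolic Anderson model with Weibull potential concentrates on one explicit site and decays exponentially around it. We give a short, self-contained proof for every Weibull parameter $\gamma>0$. The solution is compared directly with an explicit barrier, a maximum of exponential cones. This replaces both the cluster expansions and the study of eigenfunctions in large boxes.

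We also recover the description of the localisation site. Two of the original statements need correction. In particular, the bound on the mass far from the localisation site requires a factor $1+o(1)$ in the exponent exactly when $\gamma\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The parabolic Anderson model}
Let $\{\xi(z)\}_{z\in\ZZ^d}$ be independent, with $\PP(\xi(z)>x)=e^{-x^\gamma}$ for $x\ge0$, where $\gamma>0$. Put $(\Delta f)(z)=\sum_{y\sim z}f(y)$ and $H=\Delta+\xi$. The \emph{parabolic Anderson model} is the problem
\[
\partial_t u(t,\cdot)=Hu(t,\cdot),\qquad u(0,\cdot)=\id_0 .
\]
Almost surely it has a unique non-negative solution, given by the Feynman--Kac formula \cite{GM}. The model \emph{localises completely} if one site carries a fraction $1-o(1)$ of the total mass $U(t)=\sum_z u(t,z)$. We write $|\cdot|$ for the $\ell^1$-norm and $B(z,n)$ for its closed balls in $\ZZ^d$. The abbreviation \emph{whp} means ``with probability tending to one as $t\to\infty$''.

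\subsection{Earlier proofs of localisation}
Complete localisation was proved for Pareto potentials in \cite{KLMS}, and for Weibull potentials with $\gamma<2$ in \cite{ST}. Fiodorov and Muirhead \cite{FM} treated all $\gamma$ and found the shape of the solution. They expand $u$ in the eigenfunctions of a large box. They control those eigenfunctions by resolvent cluster expansions and the spectral theory of Astrauskas \cite{A07,A08}, and they find the tail of a local eigenvalue by a multidimensional Laplace method.

The closest later work is that of Muirhead and Pymar \cite{MP}. In a more general model they carry out the cluster expansion probabilistically, and they point out that this simplifies \cite{FM}. Path expansions also drive the analysis of double-exponential potentials in \cite{BKS}.

All these expansions keep track of the successive visits of a path to the high sites of the potential. The comparison principle of Section~\ref{s:comp} avoids this by examining one site at a time.

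\subsection{Main results}
We use the localisation site of \cite{FM}, as defined in the corrected version of that paper. Let $\rho=\max\{0,\lfloor(\gamma-1)/2\rfloor\}$. Let $\hat\rho=\rho$ if $\gamma<4$, and $\hat\rho=\rho+1$ otherwise. Fix $\theta\in(0,1/2)$ and put
\[
V_t=\{z\in\ZZ^d:|z|_\infty\le t(\log t)^{1/\gamma}\},\qquad L_t=((1-\theta)\log|V_t|)^{1/\gamma}.
\]
Define the \emph{punctured potential} $\xi_z$ by $\xi_z(y)=\xi(y)$ if $y=z$ or $\xi(y)\le L_t$, and $\xi_z(y)=0$ otherwise. Let $\tilde\lambda_t(z)$ be the principal Dirichlet eigenvalue of $\Delta+\xi_z\id_{B(z,\rho)}$ in $B(z,\hat\rho)$. The localisation site $Z_t$ is the maximiser over $V_t$ of
\[
\Psi_t(z)=\tilde\lambda_t(z)-\frac{|z|}{\gamma t}\log\log t .
\]
In \cite{FM} the box $V_t$ is a torus; we check in Section~\ref{s:gap} that this makes no difference. The scales are
\[
a_t=(d\log t)^{1/\gamma},\qquad d_t=\frac{a_t^{1-\gamma}}{\gamma},\qquad r_t=\frac{\gamma t d_t}{\log\log t}.
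\]
Let $\kappa_t\to0$ as slowly as desired, with $\kappa_t\ge1/\log t$, and put $B_t=\{z:|z-Z_t|<r_t\kappa_t\}$.

\begin{theorem}[Profile of the renormalised solution]\label{t:main}
There is a constant $C$ such that whp, for all $1\le n\le r_t\kappa_t+1$ and all $z$ with $|z-Z_t|=n$,
\begin{equation}\label{e:main}
(Ca_t)^{-n}\le\frac{u(t,z)}{U(t)}\le\sum_{|x-Z_t|\ge n}\frac{u(t,x)}{U(t)}\le\Big(\frac{C}{a_t}\Big)^n .
\end{equation}
Moreover, the following limits hold in probability.
\begin{enumerate}[(a)]
\item Uniformly over $z\in B_t\setminus\{Z_t\}$,
\[
\frac{\log(u(t,z)/U(t))}{\frac1\gamma|z-Z_t|\log\log t}\to-1 .
\]
\item $(td_t\kappa_t)^{-1}\log\sum_{z\notin B_t}u(t,z)/U(t)\to-1$.
\item $e^{td_t\kappa_t}\sum_{z\notin B_t}u(t,z)/U(t)$ tends to $0$ if $\gamma<1$, and to $\infty$ if $\gamma\ge1$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Complete localisation]\label{c:loc}
Whp, $u(t,Z_t)/U(t)\ge1-C/a_t$.
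\end{corollary}

\begin{theorem}[Description of the localisation site]\label{t:site}
As $t\to\infty$:
\begin{enumerate}[(a)]
\item $Z_t/r_t$ converges in law to the distribution with density $2^{-d}e^{-|x|}$.
\item $\xi(Z_t)/a_t\to1$ in probability. For $0<|w|\le\rho$, let $q=1-2|w|/(\gamma-1)$ and let $N$ be the number of shortest paths from $0$ to $w$. If $q>0$, then $\xi(Z_t+w)/a_t^q\to N^{2/(\gamma-1)}$ in probability. If $q=0$, then $\xi(Z_t+w)$ converges in law to the distribution on $(0,\infty)$ with density proportional to $s^{\gamma-1}\exp(-s^\gamma+\gamma N^2s)$.
\item $t^{-1}\inf\{s>0:Z_{t+s}\ne Z_t\}$ converges in law to a positive, finite random variable $\Theta$ without atoms.
\end{enumerate}
\end{theorem}

\begin{remark}[Differences from the original statements]
Theorem~1.1(b) of \cite{FM} asserts, for all $\gamma$, that the quantity in part (c) of Theorem~\ref{t:main} is bounded in probability. Part (c) proves this for $\gamma<1$ and disproves it for $\gamma\ge1$. The statement valid for all $\gamma$ is part (b). Its upper bound is also what the argument in \cite{FM} yields, because the eigenfunction estimate used there loses a factor $1-o(1)$ in the exponent.

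Similarly, \cite[Theorem~1.3(b)]{FM} gives the limit $1$ for every $w$ in Theorem~\ref{t:site}(b). This is correct when $N=1$ and $q>0$. Analogous constants and boundary cases occur in \cite{MP}. We do not revisit the corollary in \cite{FM} on the ageing of $u/U$.
\end{remark}

\begin{remark}[Sources of the ideas]
The rank-one formula in Lemma~\ref{l:schur}, and its use to integrate out the central potential value, come from \cite{A08,FM}. Centring the eigenvalues implicitly and computing only ratios of tails is the strategy of \cite{BK}. The point process argument follows \cite{KLMS,ST}. Bounding the past values of $u$ at a peak by its present value is a device from \cite{GKM}. Absorbing a weighted supremum is familiar from multiscale analysis \cite{DK}, and maxima of cones appear in the lilypad model of \cite{OR}. What we have not found in the literature is the comparison principle, Proposition~\ref{p:comp}, and the proof built on it.
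\end{remark}

Section~\ref{s:outline} deduces \eqref{e:main} and parts (a) and (b) of Theorem~\ref{t:main} from an auxiliary theorem. Section~\ref{s:prelim} collects preliminaries. Section~\ref{s:pp} proves the probabilistic half of the auxiliary theorem, together with Theorem~\ref{t:site}. Sections~\ref{s:comp} and~\ref{s:complete} prove the deterministic half. Part (c) of Theorem~\ref{t:main} is used nowhere else and is proved in the appendix. Beyond the existence of $u$, the only non-elementary results we quote are two standard criteria for Poisson convergence.

\section{Outline of the Proof}\label{s:outline}

Each lattice step costs the solution a factor of order $1/a_t$. So mass that travels to $z$, grows there at a rate $\mu(z)$ and then travels to $x$ should contribute roughly $e^{s\mu(z)}a_t^{-|z|-|x-z|}$ to $u(s,x)$. We show that the maximum of these expressions is a true upper bound once $a_t$ is replaced by a suitable constant multiple.

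\subsection{Bounds on the solution in a box}
From now on $t$ is large, and $a=a_t$, $L=L_t$, $Z=Z_t$. All $O(\cdot)$ and $o(\cdot)$ terms are uniform in the potential. Put
\[
h=\frac{a-L}{3},\qquad b=\frac h{4d},\qquad R=\lceil3\log t\rceil,\qquad\delta=t^{-2},\qquad\Lambda=B(0,ta^2).
\]
Since $L\sim(1-\theta)^{1/\gamma}a$, both $h$ and $b$ are of order $a$.

Let $p_s(x,y)$ be the kernel of $e^{sH_\Lambda}$, where $H_\Lambda$ is the Dirichlet restriction of $H$ to $\Lambda$. Set $v(s,x)=p_s(0,x)$, with $v=0$ outside $\Lambda$. The entries of $H$ are non-negative, so
\begin{equation}\label{e:path}
p_s(x,y)\ge s^n/n!\quad\text{if a path of $n$ steps in $\Lambda$ joins $x$ to $y$.}
\end{equation}

\begin{proposition}\label{p:box}
Whp, $v\le u$ and $\sum_x(u(t,x)-v(t,x))\le1$.
\end{proposition}

Call $z$ a \emph{peak} if $\xi(z)>L+h=a-2h$. For any site $z$, let $\lambda(z)$ be the principal Dirichlet eigenvalue of $\Delta+\xi_z$ in $B(z,R)$, and put
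\[
\mu(z)=\begin{cases}\lambda(z)+\delta&\text{if $z$ is a peak,}\\ a-h&\text{otherwise.}\end{cases}
\]
Finally let $G=td_t\max\{\kappa_t,1/\log\log t\}^{1/2}$. Then
\begin{equation}\label{e:G}
r_t+r_t\kappa_t\log a+\log|\Lambda|=o(G),\qquad G=o(td_t),\qquad td_t\log a=o(at).
\end{equation}

\begin{theorem}[Auxiliary theorem]\label{t:aux}
Write $\lambda=\lambda(Z)$. The following hold whp.
\begin{enumerate}[(a)]
\item (Gap) The site $Z$ is a peak, $|Z|\le td_t$, $\frac34a\le\lambda\le2a$, and
\begin{equation}\label{e:gap}
t\mu(z)-|z|\log b\le t\lambda-|Z|\log(8a)-G\qquad\text{for all }z\in\Lambda\setminus\{Z\}.
\end{equation}
\item (Bounds on the solution) There is $M>0$ such that $P:=Me^{t\lambda}\ge e^{at/2}$ and
\begin{align}
v(s,x)&\le\max\{Me^{s\lambda}b^{-|x-Z|},\,2Pe^{-G}\}&&(0\le s\le t,\ x\in\Lambda),\label{e:up}\\
v(s,Z)&\ge\tfrac13Me^{s\lambda}&&(t-r_t/\lambda\le s\le t).\label{e:low}
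\end{align}
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{t:main}(a),(b) subject to the auxiliary theorem}
Let $1\le n\le r_t\kappa_t+1$. At most $(2d)^k$ sites lie at distance $k$ from $Z$. So Proposition~\ref{p:box}, \eqref{e:up} and \eqref{e:G} give
\[
\sum_{|x-Z|\ge n}u(t,x)\le2P(2d/b)^n+2|\Lambda|Pe^{-G}+1\le3P(2d/b)^n .
\]
Taking $n=1$, and using \eqref{e:up} and \eqref{e:low} at $(t,Z)$, we get $P/3\le U(t)\le2P$. The upper bound in \eqref{e:main} follows.

For the lower bound, let $|z-Z|=n$ and $\tau=n/\lambda$. By \eqref{e:low},
\begin{equation}\label{e:spread}
u(t,z)\ge v(t-\tau,Z)\,p_\tau(Z,z)\ge\tfrac13Pe^{-n}p_\tau(Z,z),
\end{equation}
and $p_\tau(Z,z)\ge\lambda^{-n}\ge(2a)^{-n}$ by \eqref{e:path}. This proves \eqref{e:main}.

Since $\log a=\frac1\gamma\log\log t+O(1)$, part (a) follows. Part (b) is the case $n=\lceil r_t\kappa_t\rceil$, and Corollary~\ref{c:loc} is the case $n=1$. \qed

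\section{Preliminaries}\label{s:prelim}

\subsection{Typical potentials}
Let $\Omega_t$ be the event that
\begin{enumerate}[(i)]
\item $\xi(z)\le\frac32a_{\max\{t,|z|\}}$ for all $z\in\ZZ^d$; and
\item no two distinct sites of $B(0,2ta^2)$ within distance $R$ both have $\xi>L$.
\end{enumerate}
Then $\PP(\Omega_t)\to1$ by union bounds. For (i) we use $\PP(\xi(0)>\frac32a_m)=m^{-d(3/2)^\gamma}$. For (ii) we use $\theta<1/2$, which gives
\begin{equation}\label{e:pairs}
t^{d+o(1)}R^d\,\PP(\xi(0)>L)^2=t^{d(2\theta-1)+o(1)}\to0 .
\end{equation}
By the min-max principle,
\begin{equation}\label{e:minmax}
\xi(z)\le\tilde\lambda_t(z)\le\lambda(z)\le\max\{\xi(z),L\}+2d .
\end{equation}
On $\Omega_t$ we therefore have $\lambda(z)\le2a$ for all $z\in\Lambda$. Also $\xi_z=\xi$ on $B(z,R)$ for every peak $z\in\Lambda$.

\begin{proof}[Proof of Proposition~\ref{p:box}]
By the Feynman--Kac formula, $u$ is the increasing limit of the Dirichlet solutions in finite boxes. Hence $u(t,\cdot)=\sum_kt^kH^k\id_0/k!$. The series for $v$ is termwise no larger, and the terms with $k\le ta^2$ coincide. On $\Omega_t$, a term with $k>ta^2$ has $\ell^1$-norm at most $(2ta_k)^k/k!\le(2eta_k/k)^k\le2^{-k}$.
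\end{proof}

\subsection{Local eigenvalues}
We centre at the origin. For $E\ge a-2h$ define
\[
g_E(w)=\sum_{0=y_0\to\dots\to y_k=w}\ \prod_{i=1}^k\frac1{E-\xi_0(y_i)},\qquad Q(E)=\sum_{w\sim0}g_E(w).
\]
The first sum is over nearest-neighbour paths in $B(0,R)$ that do not return to $0$, so $g_E(0)=1$. Thus $Q(E)$ is a sum over excursions from $0$, and it does not depend on $\xi(0)$.

\begin{lemma}\label{l:schur}
For $E\ge a-2h$ the following hold.
\begin{enumerate}[(a)]
\item $\sum_{|w|\ge n}g_E(w)\le2(2b)^{-n}$ for all $n$. In particular $g_E(w)\le b^{-|w|}$ and $Q(E)=O(1/a)$.
\item $-Q'(E)=\sum_{w\ne0}g_E(w)^2=O(a^{-2})$, and $\partial Q/\partial\xi_0(w)=g_E(w)^2$ for $w\ne0$.
\item $\lambda(0)>E$ if and only if $\xi(0)>E-Q(E)$. If $0$ is a peak, then $\lambda(0)=\xi(0)+Q(\lambda(0))$, and $g_{\lambda(0)}$ is the principal eigenfunction.
\end{enumerate}
\end{lemma}

\begin{proof}
Each factor is at most $1/h$, so the paths of length $k$ have total weight at most $(2d/h)^k=(2b)^{-k}$. This gives (a).

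Let $H'$ be the restriction of $\Delta+\xi_0$ to $B(0,R)\setminus\{0\}$. Its spectrum lies below $L+2d<E$. Off the origin, $g_E$ is the Neumann series for $(E-H')^{-1}\Delta\id_0$. Hence $Q(E)=\langle\Delta\id_0,(E-H')^{-1}\Delta\id_0\rangle$, and differentiation gives (b).

The Schur complement of the positive definite block $E-H'$ in $E-\Delta-\xi_0$ is $E-\xi(0)-Q(E)$. It is negative exactly when $\lambda(0)>E$, and it vanishes at $E=\lambda(0)$. In the latter case $g_E$ satisfies the eigenvalue equation at the origin as well as off it.
\end{proof}

The same statements hold for $\tilde\lambda_t(0)$, with $Q$ replaced by the excursion sum $\tilde Q$ for the domain $B(0,\hat\rho)$ and the potential $\xi_0\id_{B(0,\rho)}$.

\section{A Point Process Approach}\label{s:pp}

\subsection{Point process asymptotics}
By Lemma~\ref{l:schur}(c) and independence,
\begin{equation}\label{e:tail}
\PP(\lambda(0)>E)=\EE\exp\{-(E-Q(E))^\gamma\},\qquad E\ge a-2h .
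\end{equation}
Define $A$ by $\PP(\lambda(0)>A)=r_t^{-d}$, and put $X_z=(\lambda(z)-A)/d_t$. By \eqref{e:minmax} we have $a_{r_t}\le A\le a_{r_t}+2d$, so $A\sim a$.

We never evaluate \eqref{e:tail}. Whatever the potential, Lemma~\ref{l:schur} shows that the derivative of $(E-Q(E))^\gamma$ is $(1+O(a^{-2}))\gamma E^{\gamma-1}$. Therefore
\[
r_t^d\,\PP(\lambda(0)>E)=\exp\{-(1+o(1))(E^\gamma-A^\gamma)\}.
\]
As $\gamma a^{\gamma-1}=1/d_t$, there is a constant $c_0>0$ such that
\begin{equation}\label{e:gumbel}
r_t^d\,\PP(X_0>y)\to e^{-y}\quad(y\in\mathbb R),\qquad r_t^d\,\PP(X_0>y)\le e^{-c_0y}\quad(0\le y\le2a/d_t).
\end{equation}

\begin{proposition}\label{p:pp}
\begin{enumerate}[(a)]
\item The points $(z/r_t,X_z)$, $z\in\ZZ^d$, converge in law to the Poisson process $\mathcal N$ on $\mathbb R^d\times(-\infty,\infty]$ with intensity $dx\,e^{-y}dy$.
\item For all $c,J>0$,
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\PP\big(X_z>c|z|/r_t-J\text{ for some $z\in\Lambda$ with }|z|>Kr_t\big)=0 .
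\]
\end{enumerate}
\end{proposition}

\begin{proof}
Kallenberg's criterion \cite[Proposition~3.22]{Res} says that convergence to a simple point process follows from convergence of the mean and of the void probability on each finite union of relatively compact rectangles. Fix such a union, and let $I_z$ indicate that $(z/r_t,X_z)$ lies in it. By \eqref{e:gumbel}, $\EE\sum_zI_z$ converges to the intensity of the union.

Each $I_z$ is independent of $\{I_{z'}:|z'-z|>2R\}$. By the Chen--Stein bound \cite[Theorem~1]{AGG}, the total variation distance from $\sum_zI_z$ to the Poisson law with the same mean is at most
\[
2\sum_{|z-z'|\le2R}\EE I_z\,\EE I_{z'}+2\sum_{0<|z-z'|\le2R}\EE[I_zI_{z'}] .
\]
Only $O(r_t^d)$ sites contribute, and $I_z=1$ forces $\xi(z)>L$. So this tends to $0$ by \eqref{e:pairs}, which proves (a).

On $\Omega_t$ we have $X_z\le2a/d_t$ throughout $\Lambda$. For $K\ge J/c$, \eqref{e:gumbel} thus bounds the probability in (b) by $o(1)+r_t^{-d}\sum_{|z|>Kr_t}e^{-c_0(c|z|/r_t-J)}$. This is a Riemann sum for the tail of a convergent integral.
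\end{proof}

\subsection{The radius of influence}
Fix $y$ and condition on $X_0>y$. With $E=A+yd_t$, the potential off the origin then has density proportional to $\exp\{-(E-Q(E))^\gamma\}$ with respect to its original law. By Lemma~\ref{l:schur}, for $0<|w|\le\rho+1$,
\begin{equation}\label{e:tilt}
0\le-\frac{\partial}{\partial\xi_0(w)}(E-Q(E))^\gamma=(1+o(1))\frac{g_E(w)^2}{d_t}\le Ca^{\gamma-1-2|w|}.
\end{equation}
Comparing with the configuration in which $\xi_0(w)=0$, we obtain, for every $s\ge0$,
\begin{equation}\label{e:tilt2}
\PP(\xi(w)>s\mid X_0>y)\le\EE\big[\exp\{Ca^{\gamma-1-2|w|}\xi_0(w)\};\ \xi(w)>s\big].
\end{equation}
Let $S_z=\sum_{|w-z|=\rho+1}\xi_z(w)$, and note that $2\rho+3>\gamma$.

\begin{lemma}\label{l:rho}
Conditionally on $X_0>y$, the variable $S_0$ is tight. Moreover, there is a deterministic $\tilde A=A+O(1/a)$ such that, for every peak $z$,
\[
\frac{\tilde\lambda_t(z)-\tilde A}{d_t}=(1+o(1))X_z-\eta_z,\qquad0\le\eta_z\le o(1)(1+S_z).
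\]
\end{lemma}

\begin{proof}
Take $|w|=\rho+1$ in \eqref{e:tilt2}. If $\gamma>1$, the exponential is at most $e^{\xi(w)}$, which is integrable. If $\gamma\le1$, it is bounded, because $\xi_0(w)\le a$. This gives tightness.

Now let $z=0$. Setting the potential on the sphere $|w|=\rho+1$ to zero lowers $Q$ by $O(S_0a^{-2\rho-2})$, by Lemma~\ref{l:schur}(b). Discarding the excursions that leave $B(0,\rho+1)$ lowers it by a further $O(a^{-2\rho-3})$, since these have at least $2\rho+4$ steps. Here $a^{-2\rho-2}=o(d_t)$. What remains of $Q(E)$ is
\begin{itemize}
\item $\tilde Q(E)$, if $\gamma\ge4$;
\item $\tilde Q(E)$ plus a non-negative term $O(a^{-3})=o(d_t)$, if $3\le\gamma<4$;
\item $2d/E$, if $\gamma<3$, in which case $\tilde Q=0$.
\end{itemize}
Put $\sigma(E)=2d/E$ if $\gamma<3$ and $\sigma=0$ otherwise. In all cases, $0\le Q-\tilde Q-\sigma\le o(d_t)(1+S_0)$.

Subtract the equations $\lambda(0)=\xi(0)+Q(\lambda(0))$ and $\tilde\lambda_t(0)=\xi(0)+\tilde Q(\tilde\lambda_t(0))$. For $\gamma\ge3$, use also that $\tilde\lambda_t(0)\le\lambda(0)$ and that $\tilde Q$ is decreasing. This gives
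\[
0\le\lambda(0)-\sigma(\lambda(0))-\tilde\lambda_t(0)\le o(d_t)(1+S_0).
\]
Since $\sigma'=O(a^{-2})$, the lemma holds with $\tilde A=A-\sigma(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:aux}(a)}\label{s:gap}
The map $(x,y)\mapsto(x,y-|x|)$ sends $\mathcal N$ to a Poisson process of intensity $e^{-|x|}dx\,e^{-y}dy$. So almost surely $y-|x|$ has a unique maximiser over $\mathcal N$, with a positive lead over all other points.

Fix $\varepsilon>0$, and put
\[
\psi(z)=X_z-|z|/r_t,\qquad W=\{z:|z|\le Kr_t,\ X_z>-J\}.
\]
By Proposition~\ref{p:pp} we can choose $J\ge1$, and then $K$, so that for large $t$ both of the following hold with probability at least $1-\varepsilon$:
\begin{enumerate}[(1)]
\item some $z^*\in W$ has $\psi(z^*)>1-J/2$ and $\psi(z^*)>\psi(z)+1/J$ for all other $z\in W$;
\item $X_z\le|z|/(2r_t)-J$ for all $z\in\Lambda\setminus W$.
\end{enumerate}
We compare $\psi$ with
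\[
\psi_1(z)=\frac{\Psi_t(z)-\tilde A}{d_t},\quad
\psi_2(z)=\frac{\mu(z)-A}{d_t}-\frac{|z|\log b}{td_t},\quad
\psi_3(z)=X_z-\frac{|z|\log(8a)}{td_t}.
\]
In each of these, the coefficient of $|z|$ is $-(1+o(1))/r_t$.

All sites of $W$ are peaks. By \eqref{e:gumbel}, Lemma~\ref{l:rho} and a union bound, $\max_W|X_z|$ and $\max_WS_z$ are tight. Hence $\max_W|\psi_i-\psi|\to0$ in probability for $i=1,2,3$.

At peaks of $\Lambda\setminus W$, property (2) and Lemma~\ref{l:rho} give $\psi_1,\psi_2\le-J/2$. At the other sites of $\Lambda$ we have $\tilde\lambda_t,\mu\le a-h$, so $\psi_1,\psi_2\le-h/(2d_t)\to-\infty$.

Since $W\subset V_t\subset\Lambda$, it follows that with probability at least $1-2\varepsilon$ we have $Z=z^*$ and
\[
\psi_2(z)\le\psi_3(Z)-1/(2J)\qquad\text{for all }z\in\Lambda\setminus\{Z\}.
\]
This implies \eqref{e:gap}, because $G=o(td_t)$. We have also shown that $Z/r_t$ and $X_Z$ are tight, which gives the remaining claims.

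Finally, treating $V_t$ as a torus changes $\Psi_t$ only within distance $\hat\rho$ of the boundary. There, on $\Omega_t$, the penalty exceeds $2a$. So $\Psi_t<0$ at those sites under either convention, and whp the maximiser is the same. \qed

\subsection{Proof of Theorem \ref{t:site}}
(a) By Section~\ref{s:gap}, $Z/r_t$ converges in law to the $x$-coordinate of the maximiser of $y-|x|$ over $\mathcal N$. The intensity $e^{-|x|}dx\,e^{-y}dy$ is a product, so this coordinate has density $2^{-d}e^{-|x|}$.

(b) The first claim follows from \eqref{e:minmax} and the tightness of $X_Z$. Let $0<|w|\le\rho$, so that $\gamma\ge3$, and put $\alpha=(\gamma-2)/(\gamma-1)>q$. Condition on $X_0>y$.

By \eqref{e:tilt2}, whp $\xi\le a^\alpha$ throughout $B(0,\rho)\setminus\{0\}$, since $Ca^{\gamma-3}s\le s^\gamma/2$ for $s>a^\alpha$. On this event the shortest paths dominate $g_E(w)$, so $g_E(w)=(1+o(1))Na^{-|w|}$. By \eqref{e:tilt}, given this event and the other values off the origin, $\xi(w)/a^q$ has density proportional to
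\[
s^{\gamma-1}\exp\big\{-a^{q\gamma}\big(s^\gamma-(1+o(1))\gamma N^2s\big)\big\},\qquad0<s\le a^{\alpha-q}.
\]
If $q>0$, this concentrates at $N^{2/(\gamma-1)}$, the unique minimiser of $s^\gamma-\gamma N^2s$. If $q=0$, it converges to the stated density by dominated convergence.

In both cases the limit does not depend on $y$. So the proof of Proposition~\ref{p:pp}(a) applies to the points marked by $\xi(z+w)/a^q$, and the limit is $\mathcal N$ with independent marks of this law. Since $z^*$ is chosen without reference to the marks, (b) follows.

(c) Fix $\omega>0$ and let $t\le t'\le(1+\omega)t$. Then $V_{t'}\subset\Lambda$ and $L\le L_{t'}\le L+h$. On $\Omega_t$ we therefore have $\tilde\lambda_{t'}=\tilde\lambda_t$ at the peaks of $\Lambda$, and $\tilde\lambda_{t'}\le a-h$ at its other sites. At the peaks,
\[
\frac{\Psi_{t'}(z)-\tilde A}{d_t}=\frac{\tilde\lambda_t(z)-\tilde A}{d_t}-c(t')\frac{|z|}{r_t},\qquad c(t')=\frac{t\log\log t'}{t'\log\log t},
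\]
and $c(t')$ decreases from $1$ to $1/(1+\omega)+o(1)$.

The argument of Section~\ref{s:gap} applies with any positive limiting slope in place of $1$. So $\PP(Z_{(1+\omega)t}=Z_t)$ converges to the probability that $y-|x|$ and $y-|x|/(1+\omega)$ have the same maximiser over $\mathcal N$. The scores are affine in the slope, so a site that wins at both ends of the time interval wins throughout.

Let $\Theta$ be the first $\omega$ at which the maximiser of $y-|x|/(1+\omega)$ changes. At each fixed $\omega\ge0$ this maximiser is almost surely unique and locally constant in $\omega$. Hence $\Theta$ is positive, has no atoms, and is the claimed limit. It is finite because $\mathcal N$ has points with arbitrarily large $y$. \qed

\section{A Comparison Principle}\label{s:comp}

This section is deterministic. We work on $\Omega_t$, and $Z$ may be any site of $\Lambda$.

\begin{proposition}\label{p:comp}
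Let $f:[0,t]\times\ZZ^d\to[0,\infty)$ be $C^1$ in time and vanish outside $\Lambda$. Suppose that, for some $M\ge0$,
\[
\partial_sf\le Hf,\qquad f(0,\cdot)\le\id_0,\qquad f(s,Z)\le Me^{s\lambda(Z)} .
\]
Let $M'\ge\max\{2,Mb^{|Z|}\}$. Then $f\le F$, where
\[
F(s,x)=\max\Big\{Me^{s\lambda(Z)}b^{-|x-Z|},\ M'\max_{z\in\Lambda\setminus\{Z\}}e^{s\mu(z)}b^{-|z|-|x-z|}\Big\}.
\]
\end{proposition}

\begin{proof}
\emph{The barrier.} The triangle inequality gives
\begin{equation}\label{e:F1}
F(s,x)\le b^{|x-z|}F(s,z)\qquad\text{for all }x,z.
\end{equation}
For $z\in\Lambda\setminus\{Z\}$, the function $e^{-s\mu(z)}F(s,z)$ is a maximum of exponential functions of $s$. At $s=0$ each of them is at most $M'b^{-|z|}$, and one of them is identically $M'b^{-|z|}$. The decreasing ones can therefore be dropped, so
\begin{equation}\label{e:F2}
e^{-s\mu(z)}F(s,z)\ \text{ is non-decreasing in $s$ and at least }2b^{-|z|}.
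\end{equation}

\emph{Test functions.} Let $z\in\Lambda$. If $z$ is a peak, let $\nu(z)=\lambda(z)$, and let $\varphi_z$ be the corresponding eigenfunction, with $\varphi_z(z)=1$ and $\varphi_z=0$ outside $B(z,R)$. Otherwise let $\nu(z)=a-2h$ and $\varphi_z=\id_z$. In both cases $0\le\varphi_z(x)\le b^{-|x-z|}$, and there is $\chi_z\ge0$ with
\[
H\varphi_z\le\nu(z)\varphi_z+\chi_z,\qquad\sum_x\chi_z(x)b^{|x-z|}\le\tfrac12(\mu(z)-\nu(z)).
\]
Indeed, if $z$ is not a peak, take $\chi_z=\Delta\id_z$; the sum is $2db=h/2$. If $z$ is a peak, take $\chi_z$ to be $\Delta\varphi_z$ restricted to the sphere $|x-z|=R+1$. By Lemma~\ref{l:schur}(a), the sum is then at most $4d(2b)^{-R}b^{R+1}=h2^{-R}\le\delta/2$.

\emph{Absorption.} Let $K$ be the maximum of $f/F$ over $[0,t]\times\Lambda$, and let $m_z(s)=\langle\varphi_z,f(s,\cdot)\rangle$. Since $H$ is symmetric, \eqref{e:F1} gives
\begin{equation}\label{e:ode}
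m_z'(s)\le\nu(z)m_z(s)+\tfrac12K(\mu(z)-\nu(z))F(s,z).
\end{equation}
Also $m_z(0)\le b^{-|z|}$. For $z\ne Z$, we integrate \eqref{e:ode} using \eqref{e:F2}:
\begin{align*}
f(s,z)\le m_z(s)&\le e^{s\nu(z)}b^{-|z|}+\tfrac12KF(s,z)\int_0^s(\mu(z)-\nu(z))e^{-r(\mu(z)-\nu(z))}\,dr\\
&\le\tfrac12(1+K)F(s,z).
\end{align*}
At $Z$ we have $f\le F$ by assumption. Hence $K\le\max\{1,(1+K)/2\}$, and so $K\le1$.
\end{proof}

\section{Completing the Proof}\label{s:complete}

We prove Theorem~\ref{t:aux}(b) on the intersection of $\Omega_t$ with the event in part (a). Define
\[
M=\max_{0\le s\le t}e^{-s\lambda}v(s,Z).
\]
Taking $s=|Z|/a$ in \eqref{e:path} gives $M\ge e^{-2|Z|}a^{-|Z|}\ge(8a)^{-|Z|}$. By \eqref{e:G}, it follows that $P\ge e^{at/2}$.

\emph{The upper bound.} Proposition~\ref{p:comp} applies to $f=v$ with $M'=2M(8a)^{|Z|}$. By \eqref{e:gap}, $M'e^{t\mu(z)}b^{-|z|}\le2Pe^{-G}$ for all $z\in\Lambda\setminus\{Z\}$. Therefore
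\begin{equation}\label{e:Fup}
v(s,x)\le F(s,x)\le\max\{Me^{s\lambda}b^{-|x-Z|},\,2Pe^{-G}\},
\end{equation}
which proves \eqref{e:up}.

\emph{The lower bound.} Restricting to $B(Z,R)$ and keeping only the principal term of the spectral expansion gives $p_s(Z,Z)\ge e^{s\lambda}/\|\varphi_Z\|_2^2\ge\frac12e^{s\lambda}$. Since $v(t,Z)\ge v(s,Z)p_{t-s}(Z,Z)$ for every $s\le t$, we obtain $v(t,Z)\ge\frac12Me^{t\lambda}$.

Now let $t-r_t/\lambda\le s\le t$. As $r_t=o(G)$, \eqref{e:Fup} gives $F(s,\cdot)\le Me^{s\lambda}$. Apply \eqref{e:ode} at $z=Z$, where $K\le1$ and $\mu(Z)-\nu(Z)=\delta$. It shows that $(e^{-s\lambda}m_Z)'\le\delta M$ on this time interval, whence
\[
e^{-s\lambda}m_Z(s)\ge e^{-t\lambda}v(t,Z)-\delta tM\ge\big(\tfrac12-t^{-1}\big)M .
\]
On the other hand, Lemma~\ref{l:schur}(a) gives $m_Z(s)\le v(s,Z)+Me^{s\lambda}/b$. This proves \eqref{e:low}. \qed

\appendix
\section{The Exact Normalisation}

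Here we prove Theorem~\ref{t:main}(c). Let $n=\lceil r_t\kappa_t\rceil\ge\sqrt t$ and $\beta=(\log t)^{1/\gamma}=d^{-1/\gamma}a$. The complement of $B_t$ is $\{z:|z-Z|\ge n\}$, and $\beta^{n-1}\le e^{td_t\kappa_t}\le\beta^n$. Recall that $P/3\le U(t)\le2P$ whp.

\subsection{The case $\gamma\ge1$}
Here $r_t=o(t)$. Tightness of $Z/r_t$ and a union bound give $\xi(Z)\le a$ whp, so $\lambda\le a+O(1/a)$ by Lemma~\ref{l:schur}.

Let $\tau=n/\lambda$. A path $y_0,\dots,y_n$ contributes to $p_\tau$ the integral of $\exp\sum_is_i\xi(y_i)$ over the simplex $\sum_is_i=\tau$, which has volume $\tau^n/n!$. Consider the $d^n$ paths from $Z$ that only step in positive coordinate directions. Jensen's inequality, applied over the simplex and over these paths, gives
\[
\sum_{|z-Z|=n}p_\tau(Z,z)\ge\frac{(d\tau)^n}{n!}e^{\tau Y_Z}.
\]
Here $Y_z$ is an average of the values $\xi(z+\cdot)$ with deterministic weights, each at most $1/n$. By Hoeffding's inequality for $\min\{\xi,1\}$ and a union bound, there is a constant $c>0$ such that whp $Y_z\ge c$ for all $z\in\Lambda$. By \eqref{e:spread} and $n!\le e\sqrt n(n/e)^n$,
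\[
e^{td_t\kappa_t}\sum_{|z-Z|=n}\frac{u(t,z)}{U(t)}\ge\frac1{18\beta\sqrt n}\Big(\frac{d^{1-1/\gamma}a\,e^{c/\lambda}}{\lambda}\Big)^n\ge\frac{e^{cn/(2a)}}{18\beta\sqrt n}\to\infty .
\]

\subsection{The case $\gamma<1$}
Here $G/t\to\infty$. Let $D=\{x\in\Lambda:\xi(x)\le\lambda-4d\}$, which does not contain $Z$. On $D$, write $v=v_0+v_1+v_2$, where each term solves $\partial_sv_i=Hv_i$ in $D$. The term $v_0$ has the initial values of $v$ and vanishes outside $D$. The terms $v_1$ and $v_2$ start from zero. Outside $D$, they take the values $v\id_{Z}$ and $v\id_{\ZZ^d\setminus\{Z\}}$ respectively.

Proposition~\ref{p:comp}, with $M$ replaced by $0$ and the same $M'$, gives $v_0(t,\cdot)\le2Pe^{-G}$.

If $z\in\Lambda\setminus D$ and $z\ne Z$, then $\mu(z)\ge\lambda-4d$, so \eqref{e:gap} gives $b^{-|z-Z|}\le e^{4dt-G}$. By \eqref{e:F2} and \eqref{e:Fup}, it follows that $v(s,z)\le2Me^{s\lambda+8dt-G}$. The right-hand side is a supersolution in $D$, so it also bounds $v_2$.

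Finally, the maximum principle gives $v_1(s,x)\le Me^{s\lambda}g(x)$. Here $g(x)$ is the sum of $\prod_{i\ge1}(\lambda-\xi(y_i))^{-1}$ over paths from $y_0=Z$ to $x$ with $y_i\in D$ for $i\ge1$. In view of \eqref{e:G}, it remains to show that $\beta^n\sum_{|x-Z|\ge n}g(x)\to0$ in probability.

Let $\ell=a_{r_t}-d_t\sqrt{\log\log t}$. Since $X_Z$ is tight, $\lambda\ge\ell+1$ whp. Group the paths by their loop-erasures. The excursions in $D$ from a site $y$ have total interior weight at most $\sum_{k\ge1}2^{-k}=1$. So $y$ and the loops erased at $y$ together contribute a factor at most
\[
(\lambda-\xi(y)-1)^{-1}\le\phi(y):=1/\max\{\ell-\xi(y),1\}.
\]
Hence whp $\sum_{|x-Z|\ge n}g(x)\le\Sigma$, where $\Sigma$ is the sum of $\prod_{i\ge1}\phi(y_i)$ over all self-avoiding paths that start in $\Lambda$ and end at distance at least $n$ from their start.

Let $\zeta=\EE\phi(0)$. Splitting at $\xi(0)=\ell/2$ gives $\zeta\le(1+O(1/a))/\ell$. Since $\log r_t=\log t+(1/\gamma-1+o(1))\log\log t$, we get $a\zeta\le1-c\log\log t/\log t$ for some $c>0$. Put $\vartheta=(1-1/\log t)/(d\zeta)$, and use $\id_{\{|x|\ge n\}}\le\sum_{\epsilon\in\{\pm1\}^d}\vartheta^{\epsilon\cdot x-n}$. By independence along self-avoiding paths,
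\[
\EE\Sigma\le2^d|\Lambda|\vartheta^{-n}\sum_{k\ge0}\big(d\zeta(\vartheta+\vartheta^{-1})\big)^k\le2^{d+1}|\Lambda|\vartheta^{-n}\log t,
\]
where the last step uses $\zeta^2=o(1/\log t)$. As $d^{1-1/\gamma}\le1$, we have $\beta/\vartheta\le e^{-1/\log t}$. Thus $\beta^n\EE\Sigma\to0$, and Markov's inequality completes the proof. \qed

\end{document}
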